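\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cl}{\operatorname{cl}}

\title{A Short Proof of the Star-shapedness of Matricial Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

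\begin{document}
\maketitle

\begin{abstract}
For an $m$-tuple $\bA$ of self-adjoint operators on a Hilbert space $\cH$, the joint $(p,q)$-matricial range $\Lambda_{p,q}(\bA)$ records the tuples $\bB$ of $q\times q$ matrices for which $\bA$ compresses to $I_p\otimes\bB$. Lau, Li, Poon and Sze proved, by way of Tverberg's theorem, that this set is star-shaped when $\dim\cH\ge(pq(m+2)-1)(m+1)^2$. We give a short self-contained proof, which needs only $\dim\cH>pq(m+1)(m+2)$. A star-center is found by minimizing the variance of finitely many points of $\IR^m$, and the only variation used moves one point along a line segment. The same tools give their convexity theorems for the $(\infty,q)$-matricial range and the essential matricial range.
\end{abstract}

\section{Introduction}

Let $\cH$ be a complex Hilbert space, $\cS(\cH)$ the set of bounded self-adjoint operators on $\cH$, and $\bH_q$ the real space of $q\times q$ Hermitian matrices. We write $\cV_k$ for the set of isometries $X:\IC^k\to\cH$, and identify $X$ with its list of orthonormal columns $[x_1,\dots,x_k]$. Operations on a tuple $\bA=(A_1,\dots,A_m)\in\cS(\cH)^m$ are performed coordinatewise; thus $X^*\bA X=(X^*A_1X,\dots,X^*A_mX)$. The \emph{joint $(p,q)$-matricial range} of $\bA$ is
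$$\Lambda_{p,q}(\bA)=\{\bB\in\bH_q^m:\ X^*\bA X=I_p\otimes\bB\ \hbox{ for some }X\in\cV_{pq}\}.$$
It includes the joint $q$-matricial range $W(q:\bA)=\Lambda_{1,q}(\bA)$ and the joint rank $k$-numerical range $\Lambda_k(\bA)=\Lambda_{k,1}(\bA)\subseteq\IR^m$, which arises in quantum error correction \cite{KLV,LP}.

These sets need not be convex. A point $s_0$ of a set $S$ is a \emph{star-center} if $S$ contains the segment from $s_0$ to each of its points, and $S$ is \emph{star-shaped} if it has such a point. Li and Poon \cite{LP} showed that $\Lambda_k(\bA)$ is star-shaped in large dimension; see also \cite{MT}. Lau, Li, Poon and Sze \cite[Theorem 2.3]{LLPS} extended this to $\Lambda_{p,q}(\bA)$, and it is their theorem that we reprove.

The difficulty is to show that $\Lambda_k(\bA)$ is non-empty. In \cite{LLPS} this is quoted from \cite[Proposition 2.4]{LP}, a refinement of a result of Knill, Laflamme and Viola \cite{KLV}. There $\bA$ is compressed to large diagonal matrices, and Tverberg's theorem \cite{Tverberg} is applied to their entries. A second route has appeared recently. Zhang \cite{Zhang} obtained non-emptiness for $k\ge2$ and $\dim\cH\ge k(m+1)-1$, and Liu \cite{Liu} obtained the sharp bound $\dim\cH\ge m+2$ for $k=2$. Both minimize the squared traceless parts of the compressions and use a sum of second variations. (For \cite{Zhang} we rely on the account in \cite{Liu}.) These are the arguments closest to ours.

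We minimize only over those $X\in\cV_k$ for which $X^*\bA X$ is already diagonal. The matrices are then replaced by $k$ points of $\IR^m$, and any one of these points can be moved along a straight segment towards a common target. This is enough to make the points coincide. Neither Tverberg's theorem nor a second variation is needed. Minimizing a sum of squared distances, and lowering it with an unused point, is the idea of Roudneff's proof of Tverberg's theorem \cite{Roudneff}; see also \cite{BS}. Our bound for non-emptiness exceeds Zhang's by two, so what we contribute at this step is the proof and not the bound.

Section 2 proves the star-shapedness theorem. Sections 3 and 4 recover the two infinite dimensional theorems of \cite{LLPS}, and Section 5 contains some related results. No result from the literature is used in the proofs.

\medskip
We close this section with three elementary facts.
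\begin{enumerate}
\item An $m$-tuple of arbitrary bounded operators can be replaced by the $2m$-tuple of its real and imaginary parts. Hence our results cover such tuples, with $2m$ in place of $m$.

\item Let $\bA_\cL$ be the compression of $\bA$ to a closed subspace $\cL$. Then $\Lambda_{p,q}(\bA_\cL)$ is the subset of $\Lambda_{p,q}(\bA)$ given by isometries with range in $\cL$. Also $\Lambda_{p+1,q}(\bA)\subseteq\Lambda_{p,q}(\bA)$. Finally, $cI_q=(c_1I_q,\dots,c_mI_q)$ lies in $\Lambda_{p,q}(\bA)$ whenever $c\in\Lambda_{pq}(\bA)$.

\item For $X\in\cV_k$, let $\cN(X)$ be the space of vectors orthogonal to the ranges of $X,A_1X,\dots,A_mX$. Its codimension is at most $k(m+1)$. If $Y\in\cV_k$ has range in $\cN(X)$, then $Y^*X=0$ and $Y^*A_jX=0$ for all $j$. So for $0\le t\le1$,
\begin{equation}\label{mix}
Z=\sqrt{1-t}\,X+\sqrt t\,Y\in\cV_k
\qquad\hbox{and}\qquad
Z^*\bA Z=(1-t)X^*\bA X+t\,Y^*\bA Y.
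\end{equation}
\end{enumerate}

\section{Star-shapedness}

\begin{theorem}\label{main}
Let $\bA\in\cS(\cH)^m$ and $k=pq(m+2)$, and assume $\dim\cH>k(m+1)$.
\begin{itemize}
\item[\rm(1)] The set $\Lambda_k(\bA)$ is non-empty.
\item[\rm(2)] The set $\Lambda_{p,q}(\bA)$ is star-shaped, and $cI_q$ is a star-center for every $c\in\Lambda_k(\bA)$.
\item[\rm(3)] The image of $\Lambda_{p,q}(\bA)$ under a real affine map $L:\bH_q^m\to\IR^r$ is star-shaped, and $L(cI_q)$ is a star-center for every $c\in\Lambda_k(\bA)$.
\end{itemize}
\end{theorem}

Since $k\ge3$, we have $(k-1)(m+1)^2\ge2(k-1)(m+1)>k(m+1)$. Thus Theorem \ref{main} contains \cite[Theorem 2.3]{LLPS}, which assumes $\dim\cH\ge(k-1)(m+1)^2$. Its proof rests on the following proposition.

\begin{proposition}\label{key}
Let $\bA\in\cS(\cH)^m$ and $k\ge1$. If $\dim\cH>k(m+1)$, then $\Lambda_k(\bA)\ne\emptyset$.
\end{proposition}

\begin{proof}
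After a compression we may assume $\dim\cH=k(m+1)+1$. Then $\cN(X)\ne\{0\}$ whenever $X$ has at most $k$ columns. Call $X=[x_1,\dots,x_k]\in\cV_k$ \emph{diagonal} if every $X^*A_jX$ is a diagonal matrix. Such $X$ form a compact set. It is non-empty, since we can choose unit vectors $x_{i+1}\in\cN([x_1,\dots,x_i])$ one at a time.

Write $w(x)=x^*\bA x\in\IR^m$, and choose a diagonal $X$ that minimizes
$$\sum_{i=1}^k|w(x_i)-c|^2,\qquad\hbox{where}\quad c=\frac1k\sum_{i=1}^k w(x_i).$$
Put $u_i=w(x_i)-c$. If all $u_i$ vanish, then $c\in\Lambda_k(\bA)$.

Suppose they do not. Take a unit vector $y\in\cN(X)$ and put $v=w(y)-c$. The nonzero $u_i$ sum to zero, so one of them satisfies $u_i\cdot v\le0$. Replace this $x_i$ by $\sqrt{1-t}\,x_i+\sqrt t\,y$. The new $X$ is again diagonal, because both $x_i$ and $y$ are orthogonal to $x_l$ and $A_jx_l$ for all $l\ne i$ and all $j$. By \eqref{mix}, $u_i$ becomes $(1-t)u_i+tv$, and
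$$|(1-t)u_i+tv|^2\le(1-t)^2|u_i|^2+t^2|v|^2<|u_i|^2\qquad\hbox{for small }t>0.$$
So the sum of squared distances to $c$ decreases. Moving $c$ to the new mean cannot increase it, and this contradicts the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{key}. For (2), let $c\in\Lambda_k(\bA)$, so that $\bA_\cM=cI$ on some $k$-dimensional subspace $\cM$. Let $X\in\cV_{pq}$ satisfy $X^*\bA X=I_p\otimes\bB$. Since
$$\dim(\cM\cap\cN(X))\ge k-pq(m+1)=pq,$$
there is $Y\in\cV_{pq}$ with range in $\cM\cap\cN(X)$. Then $Y^*\bA Y=cI_{pq}$, and \eqref{mix} gives $(1-t)\bB+t\,cI_q\in\Lambda_{p,q}(\bA)$ for $0\le t\le1$. Part (3) holds because affine maps send segments to segments.
\end{proof}

The passage from (1) to (2) is that of \cite[Theorem 3.1]{LP} and \cite[Theorem 2.1]{LLPS}, written by means of \eqref{mix}.

\medskip
The next two sections also require non-scalar star-centers; compare \cite[Proposition 2.6 and Corollary 2.7]{LLPS}.

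\begin{lemma}\label{cut}
If a closed subspace $\cL$ has codimension at most $r$, then $\Lambda_{p+qr,q}(\bA)\subseteq\Lambda_{p,q}(\bA_\cL)$.
\end{lemma}

\begin{proof}
Put $N=p+qr$, and let $X:\IC^N\otimes\IC^q\to\cH$ be an isometry with $X^*\bA X=I_N\otimes\bB$. The requirement $X(\xi\otimes\IC^q)\subseteq\cL$ imposes at most $qr$ linear conditions on $\xi\in\IC^N$. Let $T:\IC^p\to\IC^N$ be an isometry into their solution space. Then $X(T\otimes I_q)$ has range in $\cL$ and compresses $\bA$ to $I_p\otimes\bB$.
\end{proof}

\begin{corollary}\label{centers}
Let $\tilde p=p(q^2(m+1)+1)$. Every element of $\Lambda_{\tilde p,q}(\bA)$ is a star-center of $\Lambda_{p,q}(\bA)$, and such elements exist if $\dim\cH>\tilde pq(m+1)$.
\end{corollary}

\begin{proof}
For each $X\in\cV_{pq}$, Lemma \ref{cut} gives $\Lambda_{\tilde p,q}(\bA)\subseteq\Lambda_{p,q}(\bA_{\cN(X)})$. Now apply \eqref{mix}. Existence follows from Proposition \ref{key} with $k=\tilde pq$.
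\end{proof}

\section{Convexity of the $(\infty,q)$-matricial range}

Throughout Sections 3 and 4, $\cH$ is infinite dimensional and $\bA\in\cS(\cH)^m$. The letter $\cL$ ranges over the closed subspaces of finite codimension,\footnote{In \cite{LLPS} the compressions $\bA_\cL$ appear, up to unitary equivalence, as $Y^*\bA Y$, where $Y$ is the restriction of a unitary operator to a subspace of finite codimension.} and $\bF$ over the $m$-tuples of self-adjoint finite rank operators. The set $\Lambda_{\infty,q}(\bA)$ consists of those $\bB\in\bH_q^m$ for which $X^*\bA X=\bB\oplus\bB\oplus\cdots$ for some isometry $X:\ell^2\otimes\IC^q\to\cH$. The following is \cite[Theorem 3.2]{LLPS}.

\begin{theorem}\label{infinite}
Let $S_{r,q}(\bA)$ be the set of star-centers of $\Lambda_{r,q}(\bA)$. For every $p\ge1$,
$$\Lambda_{\infty,q}(\bA)=\bigcap_{r\ge1}S_{r,q}(\bA)=\bigcap_{r\ge1}\Lambda_{r,q}(\bA)=\bigcap_\cL\Lambda_{p,q}(\bA_\cL)=\bigcap_\bF\Lambda_{p,q}(\bA+\bF),$$
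and this set is convex.
\end{theorem}

We use two lemmas. They follow the constructions in \cite[Lemmas 3.4 and 3.5]{LLPS}, with shorter proofs.

\begin{lemma}\label{blocks}
Suppose $U\subseteq\bH_q^m$ meets $W(q:\bA_\cL)$ for every $\cL$. Then $\bA$ has a compression $\bB^{(1)}\oplus\bB^{(2)}\oplus\cdots$ with all $\bB^{(i)}\in U$.
\end{lemma}

\begin{proof}
Choose successively $X_i\in\cV_q$ with $X_i^*\bA X_i\in U$ and, for $i>1$, with range in $\cN([X_1,\dots,X_{i-1}])$. The isometry $[X_1,X_2,\dots]$ gives the compression.
\end{proof}

\begin{lemma}\label{perturb}
{\rm(a)} For every $\bF$ there is $\cL$ with $\Lambda_{p,q}(\bA_\cL)\subseteq\Lambda_{p,q}(\bA+\bF)$.

\noindent{\rm(b)} For every $\cL$ there is $\bF$ with $\Lambda_{p,q}(\bA+\bF)\subseteq\Lambda_{p,q}(\bA_\cL)$.
\end{lemma}

\begin{proof}
For (a), take $\cL=\bigcap_j\ker F_j$. For (b), Proposition \ref{key} gives $X\in\cV_{pq}$ with range in $\cL$ and $X^*\bA X=cI_{pq}$. Let $P$ be the orthogonal projection onto $\cL\cap\cN(X)$. Since $I-P$ has finite rank, the equations
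$$A_j+F_j=PA_jP+c_j(I-P)$$
define self-adjoint finite rank operators $F_j$. Given $Z\in\cV_{pq}$, put $R=(Z^*(I-P)Z)^{1/2}$ and $Y=PZ+XR$. The range of $Y$ lies in $\cL$. As $PX=0$ and $PA_jX=0$,
$$Y^*Y=Z^*PZ+R^2=I_{pq},\qquad Y^*A_jY=Z^*PA_jPZ+c_jR^2=Z^*(A_j+F_j)Z.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
We have
$$\Lambda_{\infty,q}(\bA)\subseteq\bigcap_r\Lambda_{r,q}(\bA)\subseteq\bigcap_\cL\Lambda_{p,q}(\bA_\cL)\subseteq\bigcap_\cL W(q:\bA_\cL)\subseteq\Lambda_{\infty,q}(\bA).$$
The second inclusion comes from Lemma \ref{cut}, and the last from Lemma \ref{blocks} with $U$ a single point. By Lemma \ref{perturb}, the intersection over $\bF$ is the same set. Corollary \ref{centers} gives $\Lambda_{\tilde r,q}(\bA)\subseteq S_{r,q}(\bA)\subseteq\Lambda_{r,q}(\bA)$, so $\bigcap_rS_{r,q}(\bA)$ is the same set too. The segment between two of its points therefore lies in every $\Lambda_{r,q}(\bA)$, which proves convexity.
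\end{proof}

\section{The essential matricial range}

Put
$$\Lambda^{ess}_{p,q}(\bA)=\bigcap_\bF\cl\Lambda_{p,q}(\bA+\bF),\qquad W_{ess}(q:\bA)=\Lambda^{ess}_{1,q}(\bA),$$
where $\cl$ denotes closure. The next result combines Theorem 4.1 and Propositions 4.5 and 4.6 of \cite{LLPS}. The convexity of $W_{ess}(q:\bA)$ was later obtained by $C^*$-algebraic methods in \cite{LPP}.

\begin{theorem}\label{essential}
Let $\tilde S_{r,q}(\bA)$ be the set of star-centers of $\cl\Lambda_{r,q}(\bA)$. For every $p\ge1$,
$$\Lambda^{ess}_{p,q}(\bA)=W_{ess}(q:\bA)=\bigcap_{r\ge1}\tilde S_{r,q}(\bA)=\bigcap_{r\ge1}\cl\Lambda_{r,q}(\bA)=\bigcap_\cL\cl\Lambda_{p,q}(\bA_\cL).$$
This set is non-empty, compact and convex, and it contains $aI_q$ for every $a\in W_{ess}(1:\bA)$. It is unchanged if the finite rank operators in its definition are replaced by compact ones.
\end{theorem}

The proof in \cite{LLPS} calls on Tverberg's theorem a second time. Proposition \ref{key} serves instead.

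\begin{lemma}\label{equalize}
Let $\bB^{(1)},\dots,\bB^{(N)}\in\bH_q^m$, where $N>r(mq^2+1)$. Then some convex combination of them lies in $\Lambda_{r,q}(\bB^{(1)}\oplus\cdots\oplus\bB^{(N)})$.
\end{lemma}

\begin{proof}
Take a real basis $\bE_1,\dots,\bE_{mq^2}$ of $\bH_q^m$ and write $\bigoplus_i\bB^{(i)}=\sum_sD_s\otimes\bE_s$, with real diagonal $N\times N$ matrices $D_s$. By Proposition \ref{key}, there is an isometry $T:\IC^r\to\IC^N$ with $T^*D_sT=b_sI_r$ for all $s$. Then $T\otimes I_q$ compresses the direct sum to $I_r\otimes\bB$, where $\bB=\sum_sb_s\bE_s$. If $\xi$ is the first column of $T$, then $b_s=\xi^*D_s\xi$, and so $\bB=\sum_i|\xi_i|^2\bB^{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{essential}]
Let $\Omega=\bigcap_r\cl\Lambda_{r,q}(\bA)$. By Lemma \ref{cut},
$$\Omega\subseteq\bigcap_\cL\cl\Lambda_{p,q}(\bA_\cL)\subseteq\bigcap_\cL\cl W(q:\bA_\cL).$$
Let $\bC$ belong to the last set and let $U$ be an open ball about $\bC$. As $U$ is convex, Lemmas \ref{blocks} and \ref{equalize} show that $U$ meets every $\Lambda_{r,q}(\bA)$. Hence $\bC\in\Omega$, and the three sets coincide. By Lemma \ref{perturb}, the middle one is $\Lambda^{ess}_{p,q}(\bA)$. This holds for every $p$, including $p=1$.

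Taking limits in Corollary \ref{centers} gives $\cl\Lambda_{\tilde r,q}(\bA)\subseteq\tilde S_{r,q}(\bA)\subseteq\cl\Lambda_{r,q}(\bA)$. So $\Omega=\bigcap_r\tilde S_{r,q}(\bA)$, and convexity follows as in Theorem \ref{infinite}. The sets $\cl\Lambda_{r,q}(\bA)$ are compact and decreasing in $r$, and they are non-empty by Proposition \ref{key}. Thus $\Omega$ is compact and non-empty. If $a\in W_{ess}(1:\bA)$, the case $q=1$ shows that $a\in\cl\Lambda_{rq}(\bA)$ for all $r$, whence $aI_q\in\Omega$.

Finally, let $\bG$ be an $m$-tuple of compact self-adjoint operators. For every $\bF$, the tuple $\bG+\bF$ is a norm limit of self-adjoint finite rank tuples. Compression does not increase norms, so $W_{ess}(q:\bA)\subseteq\cl W(q:\bA+\bG+\bF)$. Intersecting over $\bF$, we get
$$\Omega\subseteq W_{ess}(q:\bA+\bG)=\Lambda^{ess}_{p,q}(\bA+\bG)\subseteq\cl\Lambda_{p,q}(\bA+\bG).$$
Hence $\Omega\subseteq\bigcap_\bG\cl\Lambda_{p,q}(\bA+\bG)$. The reverse inclusion holds because finite rank operators are compact.
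\end{proof}

Non-self-adjoint perturbations give the same set, as one sees by applying the theorem to the $2m$-tuple $(A_1,\dots,A_m,0,\dots,0)$.

\section{Related results}

\begin{enumerate}
\item The move in Proposition \ref{key} gives a slightly sharper form of Theorem \ref{main}: $cI_q$ is a star-center of $\Lambda_{p,q}(\bA)$ for every $c\in\Lambda_{pq(m+1)+1}(\bA)$. To see this, translate so that $c=0$, and let $\cM$ be a subspace of dimension $pq(m+1)+1$ with $\bA_\cM=0$. For any $X\in\cV_{pq}$ there is a unit vector $y\in\cM\cap\cN(X)$. Replacing $x_i$ by $\sqrt{1-t}\,x_i+\sqrt t\,y$ multiplies the $i$th row and the $i$th column of each $X^*A_jX$ by $\sqrt{1-t}$. Doing this for each $i$ in turn, with a new $y$ each time, multiplies $X^*\bA X$ by $1-t$. Consequently $\Lambda_{p,q}(\bA)$ is star-shaped whenever $\dim\cH>pq(m+1)^2+m+1$.

\item The proofs in Section 2 apply without change to real symmetric matrices and real isometries.

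\item The bound in Proposition \ref{key} is within $m+1$ of the best possible. Indeed, $\Lambda_k(\bA)$ is empty when $A_1,\dots,A_m$ are mutually orthogonal projections of rank $k-1$ on a space of dimension $(k-1)(m+1)$; see \cite[Proposition 2.1]{Weaver}. Weaver \cite{Weaver} conjectured that $\dim\cH>(k-1)(m+1)$ always suffices. Liu \cite{Liu} proved this for $k=2$, and our argument does not settle the general case.
\end{enumerate}

\end{document}
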